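\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Envy}{\textsc{Envy}}
\newcommand{\DEF}{\Delta_{\mathit{EF}}}
\newcommand{\Dw}{\Delta_{\mathit{waste}}}
\newcommand{\ALG}{\textsc{Moving-Guardrails}}
\newcommand{\GH}{\textsc{Guarded-Hope}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\proj}{proj}

\newtheorem{informaltheorem}{Informal Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks

\title{Sequential Fair Allocation with Moving Guardrails:\\ The Exact Envy-Efficiency Frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal divides a fixed stock among individuals who arrive at random over $T$ rounds. Sinclair, Jain, Banerjee and Yu showed that envy $L$ costs waste of order $\min\{\sqrt T,1/L\}$, up to logarithmic factors in $T$. They left open the constants and the case of nonlinear utilities. We first show that, with failure probability $\delta$, the optimal waste is $\Theta(\min\{\sqrt{T\log(1/\delta)},\log(1/\delta)/L\})$ for all concave homogeneous utilities. We then find the exact trade-off curves for hindsight and counterfactual envy as $\delta\to0$, for stationary or periodic demand. For example, if arrivals per round have mean $\mu$ and variance $\sigma^2$, and $\sqrt{\log(1/\delta)/T}\ll L\ll1$, then the least waste compatible with hindsight envy $L$ is $(\frac43+o(1))\sigma^2\log(1/\delta)/(\mu L)$. Any algorithm that fixes its guardrails in advance has constant at least $2$, and our algorithm chooses them online. The exact lower bounds hold in every market. They are attained for a single resource and for all connected linear markets, and the hindsight curve is also attained for smooth utilities such as Cobb--Douglas.
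\end{abstract}

\section{Introduction}

A mobile food pantry leaves its depot with a fixed stock and visits $T$ sites in order. At each site the operator counts the people present and decides how much each one receives, knowing the later crowds only in distribution. Equal portions require a reserve against a surge in demand, and that reserve is usually left over. Adjusting the portions along the way uses up the reserve, but it treats people at different sites differently.

Sinclair, Jain, Banerjee and Yu~\cite{SJBY} measure this conflict with three quantities. \emph{Hindsight envy} compares an individual's bundle with the bundles that others received. \emph{Counterfactual envy} compares it with the fair allocation for the realized demand. \emph{Waste} is what remains at the end. They prove that counterfactual envy is at least of order $1/\sqrt T$, that envy $L$ of either kind forces waste of order $\min\{\sqrt T,1/L\}$, and that their algorithm \GH{} attains these rates for linear utilities. The upper and lower bounds differ by powers of $\log T$ and by problem-dependent constants. Their conclusion asks for matching constants and for an extension to homothetic utilities.

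\subsection{Overview of our Contributions}

We address both questions. Let $\delta$ be the permitted failure probability and $H=\log(1/\delta)$. Let $L$ bound the hindsight envy and $\Lambda$ the counterfactual envy. Envy and waste are measured in units of one individual's fair share, and $\mu,\sigma^2$ are the mean and variance of the total number of arrivals per round.

\begin{informaltheorem}[See Theorems~\ref{thm:lower-all}, \ref{thm:lower}, \ref{thm:upper-all} and \ref{thm:upper}]
For concave homogeneous utilities:
\begin{enumerate}
\item \emph{(Optimal rate).} The least waste compatible with hindsight envy $L$ is $\Theta(\min\{\sqrt{TH},H/L\})$. The constants do not depend on the utilities or on the number of resources.
\end{enumerate}
Suppose further that demand is stationary or periodic, that $\delta,L,\Lambda\to0$, and that $H=o(T)$.
\begin{enumerate}
\setcounter{enumi}{1}
\item \emph{(Exact hindsight curve).} The least waste compatible with hindsight envy $L$ is
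\[
(2+o(1))\max_{0\le s\le T}\Big\{\sigma\sqrt{\tfrac{2H}{3}\big(4s-s^4/T^3\big)}-\mu Ls\Big\}.
\]
For $L\gg\sqrt{H/T}$ this equals $(\frac43+o(1))\,\sigma^2H/(\mu L)$.
\item \emph{(Exact counterfactual curve).} The least possible counterfactual envy is $(g(1)+o(1))\frac\sigma\mu\sqrt{2H/T}$, where $g$ solves an explicit differential equation and $g(1)\approx1.20$. Above this threshold, the least waste is an explicit transform of $g$.
\item \emph{(Both kinds of envy).} For $\sqrt{H/T}\ll L\le2\Lambda$, the least waste is
\[
(1+o(1))\,\frac{\sigma^2H}{\mu}\,\max_{0\le\rho\le1}\frac{4-\rho^3}{3\big(L-\rho(L-\Lambda)^+\big)}.
\]
Guardrails that are fixed in advance need waste at least $(2-o(1))\,\sigma^2H/(\mu L)$.
\end{enumerate}
The lower bounds in 2--4 hold in every market. The upper bounds in 2 and 4 hold in pooled markets, and the one in 3 holds in flat markets.
\end{informaltheorem}

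A market is \emph{pooled} if resources can be shifted between types with no first-order loss, and \emph{flat} if small shifts cause no loss at all (Definition~\ref{def:pooled}). Every single-resource market is flat, and so is every linear market whose equilibrium spending graph is connected. In particular, our curves are exact in the setting of the lower bounds of~\cite{SJBY}.

To see where the gain over fixed guardrails comes from, note that hindsight envy restricts only the \emph{length} of the interval in which the portions lie. \GH{} also fixes its \emph{position} before the first round. Our algorithm, \ALG, starts with an interval of length zero. It keeps the interval centered at the portion that would bring the remaining stock to its target, and widens it only as that portion drifts. Demand must deviate substantially from its mean before the position is fixed, so a further deviation is then less likely than it would have been on its own. We make this precise by reducing the allocation problem to a deterministic game, which we solve.

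\section{Related Work}

\noindent\textbf{Envy-Efficiency Trade-offs}: The model, both notions of envy, and the idea of guardrails built from the Eisenberg--Gale program are due to~\cite{SJBY}, which is the closest earlier work. Banerjee, Hssaine and Sinclair~\cite{BHS} extend the guardrail method to perishable resources, and an early version of their paper also allows complementarities. Onyeze, Sinclair, Hssaine and Banerjee~\cite{OSHB} study a store with random replenishments over an infinite horizon. Their bang-bang policy resembles the tracking rule of our Lemma~\ref{lem:track}. These papers determine orders of magnitude, with allocation levels chosen in advance.

\smallskip\noindent\textbf{Offline Fairness and Rationing}: The offline benchmark is the equal-income equilibrium studied by Varian~\cite{Varian}, computed by the convex program of Eisenberg~\cite{Eisenberg}. Sequential rationing with a max-min objective is studied in~\cite{LIS,MNR}.

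\smallskip\noindent\textbf{Games and Moderate Deviations}: It is a classical idea that control problems governed by rare events become games against nature. Atar and Biswas~\cite{AB} and Atar and Cohen~\cite{AC} develop it for queues at the moderate deviation scale, which is the scale used here. Our game has a constraint on the oscillation of the control, and we prove the reduction directly. Our pooling condition is modeled on resource pooling in queueing~\cite{HL}.

\section{Preliminaries}

\subsection{Model and Assumptions}

There are $K$ divisible resources with budgets $B\in\R^K_{>0}$ and a finite set $\Theta$ of types. In round $t\in[T]$ the principal sees $N_{t,\theta}$ individuals of type $\theta$ and irrevocably gives each a bundle $X_{t,\theta}\in\R_+^K$. Algorithms may be randomized, and must always satisfy $\sum_{t,\theta}N_{t,\theta}X_{t,\theta}\le B$.

\smallskip\noindent\textbf{Assumptions}: As in~\cite{SJBY}, the $N_{t,\theta}$ are independent with known distributions, take values in $\{1,\dots,\bar N\}$, and have variance at least $\sigma_{\min}^2>0$. Each utility $u_\theta:\R_+^K\to\R_+$ is continuous, concave, nondecreasing, homogeneous of degree one, and not identically zero. This covers linear, Leontief and Cobb--Douglas utilities.

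\smallskip\noindent\textbf{Additional Notation}: Let $N_\theta=\sum_tN_{t,\theta}$, $n_\theta=\E N_\theta$, $N=\sum_\theta N_\theta$, $n=\sum_\theta n_\theta$, $\pi_\theta=n_\theta/n$ and $\beta=B/n$. The letters $C,c$ denote positive constants that depend only on $|\Theta|$, $\bar N$ and $\sigma_{\min}$.

\subsection{Fairness and Efficiency in Offline Allocations}

The Eisenberg--Gale program for the expected population maximizes $\sum_\theta n_\theta\log u_\theta(x_\theta)$ subject to $\sum_\theta n_\theta x_\theta\le B$. By~\cite{Eisenberg}, an optimal solution $(x_\theta)$ has equilibrium prices $p\ge0$ with $p\cdot x_\theta=1$, $p\cdot B=n$, and $u_\theta(y)\le u_\theta(x_\theta)\,p\cdot y$ for all $y\ge0$. Any unallocated resource has price zero, so we may add it to the bundles without changing their utilities. We rescale each $u_\theta$ so that $u_\theta(x_\theta)=1$. Thus
\begin{equation}\label{eq:prices}
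\sum_\theta\pi_\theta x_\theta=\beta,\qquad u_\theta(x_\theta)=p\cdot x_\theta=1,\qquad u_\theta(y)\le p\cdot y\quad\text{for all }y\ge0 .
\end{equation}
Let $U^{opt}_\theta>0$ be the utility of type $\theta$ in the same program for the realized population $(N_\theta)$.

\begin{definition}[Pooled and Flat Markets]\label{def:pooled}
For a probability vector $q$ on $\Theta$ close to $\pi$, let
\[
\mathrm{loss}(q)=1-\max\Big\{\min_\theta u_\theta(y_\theta):\ y_\theta\ge0,\ \sum_\theta q_\theta y_\theta\le\beta\Big\}\ \ge0 .
\]
The market is \emph{pooled} if $\mathrm{loss}(q)=o(\|q-\pi\|)$, and \emph{flat} if $\mathrm{loss}(q)=0$ for all $q$ close to $\pi$.
\end{definition}

\begin{lemma}\label{lem:examples}
Join type $\theta$ to resource $k$ when $p_kx_{\theta,k}>0$. Suppose that all types lie in one component of this graph, and that each $u_\theta$, as a function of the resources adjacent to $\theta$, is differentiable at $x_\theta$. Then the market is pooled. If the utilities are linear, it is flat.
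\end{lemma}
\begin{proof}
Let $b=q-\pi$, so that $\sum_\theta b_\theta=0$. Routing $b$ along a spanning tree gives vectors $D_\theta=O(\|b\|)$, supported on the neighbors of $\theta$, with $\sum_\theta D_\theta=0$ and $p\cdot D_\theta=b_\theta$. For small $b$ the bundles $y_\theta=(\pi_\theta x_\theta+D_\theta)/q_\theta$ are feasible. By~\eqref{eq:prices}, the gradient of $u_\theta$ in the adjacent coordinates agrees with $p$. Hence $u_\theta(y_\theta)=(\pi_\theta+b_\theta+o(\|b\|))/q_\theta=1+o(\|b\|)$, with no error term in the linear case.
\end{proof}

So markets with $K=1$ are flat, and Cobb--Douglas markets with positive exponents are pooled. The next lemma controls the counterfactual benchmark in every market.

\begin{lemma}\label{lem:opt}
Let $\gamma=\max_\theta|N_\theta-n_\theta|/T$. Then
\[
\max_\theta|U^{opt}_\theta-1|\le C\gamma,\qquad \Big|\sum_\theta\pi_\theta(U^{opt}_\theta-1)-\frac{n-N}{n}\Big|\le C\gamma^2 .
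\]
In a flat market, $U_\theta^{opt}=n/N$ for all $\theta$ when $\gamma$ is small enough.
\end{lemma}
\begin{proof}
Write $U_\theta=U_\theta^{opt}$. We have
\begin{equation}\label{eq:two}
\sum_\theta N_\theta U_\theta\le n,\qquad \sum_\theta n_\theta/U_\theta\le N .
\end{equation}
The first inequality follows from~\eqref{eq:prices}. The second is the first-order optimality condition in the direction of the feasible bundles $n_\theta x_\theta/N_\theta$. Adding the two gives
\[
\sum_\theta n_\theta(U_\theta-1)^2/U_\theta\le\sum_\theta(n_\theta-N_\theta)(U_\theta-1).
\]
Since $n_\theta\ge T$ and $U_\theta\le n/N_\theta\le C$, the first claim follows. By~\eqref{eq:two} again,
\[
n-N\le\sum_\theta n_\theta(1-1/U_\theta)\le\sum_\theta n_\theta(U_\theta-1)\le\sum_\theta N_\theta(U_\theta-1)+C\gamma^2T\le n-N+C\gamma^2T .
\]
In a flat market, take the bundles for $q_\theta=N_\theta/N$ and scale them by $n/N$. This gives every type utility at least $n/N$. Jensen's inequality and $\sum_\theta N_\theta U_\theta\le n$ then force $U_\theta=n/N$.
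\end{proof}

\subsection{Approximate Fairness and Efficiency in Online Allocations}

\begin{definition}[Envy and Waste]
With $U_{t,\theta}=u_\theta(X_{t,\theta})$, define
\[
\DEF=\max_{t,\theta}|U_{t,\theta}-U_\theta^{opt}|,\qquad
\Envy=\max_{t,t',\theta,\theta'}\big(u_\theta(X_{t',\theta'})-U_{t,\theta}\big),\qquad
\Dw=n-\sum_{t,\theta}N_{t,\theta}U_{t,\theta}.
\]
\end{definition}

The two envies are those of~\cite{SJBY}. A different scaling of the utilities changes them by at most a constant factor, and with one type it is only a change of units. By~\eqref{eq:prices},
\begin{equation}\label{eq:envy}
|U_{t,\theta}-U_{t',\theta}|\le\min\{\Envy,2\DEF\},\qquad \Envy\le\max_{t,\theta}p\cdot X_{t,\theta}-\min_{t,\theta}U_{t,\theta}.
\end{equation}
The waste is a sum of two nonnegative terms, the value left over and the value misallocated:
\[
\Dw=p\cdot\Big(B-\sum_{t,\theta}N_{t,\theta}X_{t,\theta}\Big)+\sum_{t,\theta}N_{t,\theta}\,(p\cdot X_{t,\theta}-U_{t,\theta}).
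\]
For $K=1$ the second term vanishes, and $\beta\Dw$ is exactly the leftover $\Delta_{\mathit{efficiency}}$ of~\cite{SJBY}. For $K\ge2$ the second term stops an algorithm from hiding waste by handing a resource to people who do not want it. Our upper bounds still control the leftover, which is at most $\Dw/p_k$ for resource $k$. Resources of price zero can be given away in the last round, since our envy estimates use only upper bounds on $p\cdot X_{t,\theta}$ and lower bounds on $U_{t,\theta}$.

We say that an algorithm \emph{achieves} $(\Lambda,L,W)$ if
\[
\Pr(\DEF\le\Lambda,\ \Envy\le L,\ \Dw\le W)\ge1-\delta .
\]
We write $W^*(\Lambda,L)$ for the infimum of the achievable $W$.

\subsection{The Asymptotic Regime and the Limiting Game}\label{sec:regime}

For the exact results we fix the utilities and $\beta$, and let $T\to\infty$ along any sequence with $\delta\to0$ and $H=\log(1/\delta)=o(T)$. We assume that $n_\theta=\mu_\theta T$ and that, uniformly over intervals $I$ of rounds,
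\[
\sum_{t\in I}\E N_{t,\theta}=\mu_\theta|I|+O(1),\qquad \sum_{t\in I}\operatorname{Var}N_{t,\theta}=\sigma_\theta^2|I|+O(1).
\]
This holds for identically distributed rounds, and for a fixed route repeated many times. Put $\mu=\sum_\theta\mu_\theta$, $\sigma^2=\sum_\theta\sigma_\theta^2$, and
\[
\eta_r=\frac\sigma\mu\sqrt{\frac{2H}r}.
\]
Over $r$ rounds, the natural unit of envy is $\eta_r$ and that of waste is $\eta_r\mu r=\sigma\sqrt{2Hr}$. We call $(\lambda,\ell,w)\in[0,\infty]\times[0,\infty)^2$ \emph{attainable} if there are achievable triples $(\Lambda,L,W)$ with
\begin{equation}\label{eq:scaled}
\Lambda\to0,\qquad\limsup\frac{\Lambda}{\eta_r}\le\lambda,\qquad\limsup\frac L{\eta_r}\le\ell,\qquad\limsup\frac W{\eta_r\mu r}\le w
\end{equation}
for $r=T$. The value $\lambda=\infty$ asks only that counterfactual envy vanish. For $K=1$ this is automatic, because then $\DEF\le\Envy+\Dw/N$ \cite[Lemma 4.3]{SJBY}.

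\begin{definition}[The $m$-Step Game]
Let $h=1/m$. In step $j=1,\dots,m$, nature announces $v_j\in\R$, the principal replies $a_j\in\R$, and the slack becomes $z_j=z_{j-1}+h(v_j-a_j)$. Nature must obey $h\sum_jv_j^2<1$. Put $S=h\sum_jv_j$. A strategy of the principal \emph{wins with $(\lambda,\ell,w)$} if every play satisfies
\begin{equation}\label{eq:win}
\max_ja_j-\min_ja_j\le\ell,\qquad\max_j|a_j-\chi S|\le\lambda,\qquad0\le z_m\le w .
\end{equation}
In the \emph{full game}, $\chi=1$ and $z_0=0$. In the \emph{end game}, $\chi=0$ and the principal picks $z_0$ before play.
\end{definition}

Here $v_j$ is a shortfall in demand and $a_j$ is an increase in the portion. The game models the \emph{window} of the last $r$ rounds, with $r=T$ for the full game and $r=o(T)$ for the end game. We always take $\eta=\eta_r\to0$. We split the window into consecutive blocks $I_1,\dots,I_m$ of length $rh+O(1)$ and define $\xi_{j,\theta}$ and $\xi_j$ by
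\begin{equation}\label{eq:xi}
\sum_{t\in I_j}N_{t,\theta}=\mu rh\,(\pi_\theta-\eta\xi_{j,\theta}),\qquad\xi_j=\sum_\theta\xi_{j,\theta}.
\end{equation}

\smallskip\noindent\textbf{The Frontier Functions}: For $0\le d\le\ell/2$ and $0\le\alpha\le\frac12$, let
\[
V(\ell,d)=2\max_{0\le s\le\rho\le1}\Big\{\sqrt{s(4-\rho^3)/3}-(\ell-\rho d)s\Big\},\qquad
\kappa(\alpha)=\max_{0\le\rho\le1}\frac{4-\rho^3}{3(1-\rho\alpha)},
\]
and let
\[
\Phi(\ell)=V(\ell,0)=2\max_{0\le s\le1}\Big\{\sqrt{(4s-s^4)/3}-\ell s\Big\}.
\]
We have $\kappa(0)=\frac43$, and $\kappa(\frac12)=2$ because $\rho^3-3\rho+2=(1-\rho)^2(2+\rho)$. If $s$ is allowed to range over all of $\R_+$ in $V(\ell,\alpha\ell)$, the maximizer for each $\rho$ is $O(\ell^{-2})$ and the value is $\kappa(\alpha)/(2\ell)$. Hence
\begin{equation}\label{eq:kappa}
2\ell\,V(\ell,\alpha\ell)\le\kappa(\alpha),\qquad\lim_{\ell\to\infty}2\ell\,V(\ell,\alpha\ell)=\kappa(\alpha).
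\end{equation}
Next let $g=\sqrt G$, where $G$ solves
\[
G'(\tau)=(1-\tau)^2+2\sqrt{\tau G(\tau)}\quad\text{on }[0,1],\qquad G(0)=0 .
\]
A solution exists by Peano's theorem. Every solution has $G\ge\tau/3$, and in that region the right side is Lipschitz in $G$, so the solution is unique. Comparison with the subsolution $\tau$ gives $g(\tau)\ge\sqrt\tau$. Numerically, $g(1)\approx1.20$. Define
\[
\Psi(\lambda)=2\max_{0\le s\le1}\{g(s)-\lambda s\}\quad\text{for }g(1)\le\lambda<\infty,
\]
with $\Psi(\lambda)=\infty$ for $\lambda<g(1)$ and $\Psi(\infty)=0$.

When analyzing the game we use continuous time $t\in[0,1]$, write $\tau=1-t$, and view $v$ as a step function. We put $S(t)=\int_0^tv$ and $R(t)=(1-\int_0^tv^2)^{1/2}$. Since $R'=-v^2/(2R)$ and $g'(\tau)=t^2/(2g)+\sqrt\tau$,
\begin{equation}\label{eq:g}
\frac{d}{dt}\big(R\,g(\tau)\big)=-\frac{v^2g}{2R}-\frac{t^2R}{2g}-R\sqrt\tau\ \le\ -t|v|-R\sqrt\tau,
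\end{equation}
with equality when $|v|=tR/g(\tau)$.

\section{Uncertainty Principles}

We begin with a bound for every horizon and every small $\delta$. It needs none of the assumptions of Section~\ref{sec:regime}, and it removes the factor $1/\sqrt{\log T}$ from \cite[Theorems 4.2 and 4.4]{SJBY}. All proofs in this section use envy only between individuals of the same type. By~\eqref{eq:envy}, the bounds therefore remain true with $L$ replaced by $2\Lambda$.

\begin{theorem}[Envy-Efficiency Uncertainty Principle]\label{thm:lower-all}
There is $c>0$ such that the following holds for $\delta\le1/30$, $H\le cT$ and $L\le c$. Any algorithm with $\Pr(\Envy\le L)\ge1-\delta$ has $\Dw\ge c\min\{\sqrt{TH},H/L\}$ with probability at least $1/4$.
\end{theorem}
\begin{proof}
Let $k=\lfloor\log_3(1/(10\delta))\rfloor$, which is of order $H$. Split the last $kb\le T-1$ rounds into $k$ blocks of length $b$, and condition on the history before them. Define
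\[
D=n-\sum_{t\le T-kb,\,\theta}N_{t,\theta}U_{t,\theta},\qquad Y=\sum_{t>T-kb,\,\theta}N_{t,\theta}U_{1,\theta},\qquad\omega=L|\Theta|\bar Nkb .
\]
If $\Envy\le L$, then $|\Dw-(D-Y)|\le\omega$.

Call the history \emph{low} if $\max_\theta U_{1,\theta}\le1/(4\bar N)$. We may assume $L\le1/(4\bar N)$. After a low history, $\Envy\le L$ then implies $\Dw\ge T/2$.

After any other history, the Berry--Esseen theorem gives constants $b_0,c_1$ such that the following hold for $b\ge b_0$. Each block's contribution to $Y$ exceeds its mean by $c_1\sqrt b$ with probability at least $1/3$, and $Y\le\E Y$ with probability at least $2/5$. Call such a history \emph{bad} if $D-\E Y<c_1k\sqrt b-\omega$. After a bad history, $D-Y<-\omega$ with probability at least $3^{-k}\ge10\delta$. This forces $\Envy>L$, because $\Dw\ge0$. So bad histories have probability at most $1/10$.

It follows that $\Dw\ge\min\{T/2,\,c_1k\sqrt b-2\omega\}$ with probability at least $\frac9{10}\cdot\frac25-\delta\ge\frac14$. Take $b=\lfloor\min\{(T-1)/k,\ (c_1/(4L|\Theta|\bar N))^2\}\rfloor$. Then $b\ge b_0$ if $c$ is small, and $2\omega\le c_1k\sqrt b/2$.
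\end{proof}

We now turn to the exact bounds. An algorithm has \emph{fixed guardrails} if, on the event that it meets its guarantees, the utilities of each type lie in an interval of length $L$ chosen before the first round. \GH{} is of this kind.

\begin{theorem}[Exact Uncertainty Principles]\label{thm:lower}
In the regime of Section~\ref{sec:regime}, the following hold in every market.
\begin{enumerate}
\item If $(\lambda,\ell,w)$ is attainable, then the principal wins the full game with $(\lambda,\ell,w)$ for every $m$, and $w\ge\max\{\Phi(\ell),\Psi(\lambda)\}$. In particular $\lambda\ge g(1)$.
\item Let $L/\eta_T\to\infty$, $L\le2\Lambda$ and $\Lambda\to0$, and put $\alpha=(1-\Lambda/L)^+$. Then
\[
W^*(\Lambda,L)\ge(\kappa(\alpha)-o(1))\,\frac{\sigma^2H}{\mu L}.
\]
For algorithms with fixed guardrails, $\kappa(\alpha)$ can be replaced by $2$.
\end{enumerate}
\end{theorem}

The first step extracts a strategy from an algorithm, by taking its expected behavior when demand is tilted according to nature's play.

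\begin{lemma}[From Algorithms to Strategies]\label{lem:extract}
Let $r=T$ or $r=o(T)$, with $\eta=\eta_r\to0$. Suppose that some algorithms achieve triples satisfying~\eqref{eq:scaled}. Then for every $m$ the principal wins the full game or the end game, respectively, with $(\lambda,\ell,w)$. If the algorithms have fixed guardrails, all replies in all plays lie in one interval of length $\ell$.
\end{lemma}
\begin{proof}
\textbf{Tilting.} Fix a play $v$ of nature, and let $\vartheta=\eta\mu/\sigma^2$. Define a product measure $Q_v$ by reweighting the law of $N_{t,\theta}$ in proportion to $\exp(-\vartheta v_jN_{t,\theta})$ for $t\in I_j$. The earlier rounds and the algorithm's own randomness are unchanged.

Since arrivals are bounded, Taylor expansion shows that the mean of $N_{t,\theta}$ moves by $-\vartheta v_j\operatorname{Var}N_{t,\theta}+O(\vartheta^2)$. The relative entropy of its new law is $\frac12\vartheta^2v_j^2\operatorname{Var}N_{t,\theta}+O(\vartheta^3)$. So under $Q_v$, the variable $\xi_{j,\theta}$ has mean $v_j\sigma_\theta^2/\sigma^2+o(1)$ and variance $O(1/H)$. Also, because $\vartheta^2\sigma^2r/2=H$, the variable $\log(dQ_v/d\Pr)$ has mean $(h\sum_jv_j^2+o(1))H$ and variance $O(H)$. Fix $\nu$ with $h\sum_jv_j^2<\nu<1$. The event that the algorithm fails has $Q_v$-probability at most
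\[
Q_v\big(\log(dQ_v/d\Pr)>\nu H\big)+e^{\nu H}\delta\ \longrightarrow\ 0 .
\]
The arrivals before the window have standard deviation $O(\sqrt T)=o(\eta T)$. Hence, on an event of $Q_v$-probability $1-o(1)$, the algorithm meets its guarantees and
\[
\xi_{j,\theta}=v_j\sigma_\theta^2/\sigma^2+o(1),\qquad\gamma\le C\eta,\qquad(n-N)/n=\eta(\chi S+o(1)),
\]
with $\gamma$ as in Lemma~\ref{lem:opt}.

\textbf{Linearizing.} We work on this event. Let $\bar U_{j,\theta}$ be the average utility of the type-$\theta$ individuals in block $j$. It is $1+o(1)$, by Lemma~\ref{lem:opt} and because $\Lambda\to0$. Put
\[
\bar a_j=\frac1\eta\sum_\theta\pi_\theta(\bar U_{j,\theta}-1),\qquad
\bar z_0=\frac1{\eta\mu r}\Big(n-\mu r-\sum_{t\le T-r,\,\theta}N_{t,\theta}U_{t,\theta}\Big).
\]
By~\eqref{eq:xi}, the total utility in block $j$ is $\mu rh(1+\eta\bar a_j-\eta v_j+o(\eta))$. Therefore
\[
\frac{\Dw}{\eta\mu r}=\bar z_0+h\sum_j(v_j-\bar a_j)+o(1).
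\]
Moreover $|\bar a_i-\bar a_j|\le L/\eta$ by~\eqref{eq:envy}, and $|\bar a_j-\chi S|\le\Lambda/\eta+o(1)$ by Lemma~\ref{lem:opt}. So $(\bar z_0,\bar a)$ satisfies~\eqref{eq:win} up to $o(1)$.

These variables are bounded by a constant $A$ that does not depend on $v$. Indeed, $|U_{t,\theta}-\bar U_{j,\theta}|\le L$ for all $t\in[T]$, so $|\Dw+n\eta\bar a_j|\le C(\gamma+L)T$. This bounds $\bar a_j$, and the last display then bounds $\bar z_0$.

\textbf{Averaging.} Truncate $\bar z_0$ and $\bar a_j$ to $[-A,A]$, take expectations under $Q_v$, and take limits along one nonprincipal ultrafilter on the horizons. Call the results $z_0$ and $a_j(v)$. Since the algorithm is online, $z_0$ does not depend on $v$, and $a_j(v)$ depends only on $v_1,\dots,v_j$. If $r=T$ then $z_0=0$. The conditions~\eqref{eq:win} are linear inequalities, so they survive the averaging and the limit. With fixed guardrails, every $\bar a_j$ lies in an interval of length $L/\eta$ that does not depend on $v$, which gives the last claim.
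\end{proof}

Against hindsight envy, nature always pushes away from the past portion that is farthest from the current target.

\begin{lemma}\label{lem:lowerV}
Let $0\le d\le\ell/2$. Suppose that for every $m$ some strategy wins either game with $(\infty,\ell,w)$. If $d>0$, suppose also that there is a set $A_0$ of two points at distance $2d$ such that $A_0\cup\{a_1,\dots,a_m\}$ has diameter at most $\ell$ in every play. Then $w\ge V(\ell,d)$.
\end{lemma}
\begin{proof}
Take $A_0=\emptyset$ if $d=0$. When $i<m$ steps remain and the slack is $z$, let $Y_i$ be the maximum of $|z-w/2-ihb|$ over all $b$ that are in $A_0$ or are past replies. Thus $Y_0\le w/2$ and $Y_i\ge ihd$.

Let $b$ attain the maximum, and suppose by symmetry that $z-w/2-ihb\ge0$. Nature plays a value $f_i\ge0$ (in the opposite case it plays $-f_i$). If the reply is $a$, then
\[
Y_{i-1}\ge Y_i+hf_i-h(a-b).
\]
We have both $a-b\le\ell$ and $(i-1)h(a-b)\le2Y_{i-1}$. Hence
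\begin{equation}\label{eq:rec}
Y_{i-1}\ge Y_i+hf_i-h\ell\qquad\text{and}\qquad Y_{i-1}\ge\frac{i-1}{i+1}\,(Y_i+hf_i).
\end{equation}
Fix $0<s<\rho\le1$. Let $i_0=\lceil sm\rceil$ and $i_1=\lceil sm/\rho\rceil$, so that $i_1<m$ for large $m$. Put $M_i=\min\{1,\frac{i_0(i_0+1)}{i(i+1)}\}$. Nature plays $0$ until $i_1$ steps remain. Use the second bound of~\eqref{eq:rec} for $i_0<i\le i_1$ and the first for $i\le i_0$. This gives
\[
w/2\ \ge\ M_{i_1}i_1hd+h\sum_{i=1}^{i_1}M_if_i-i_0h\ell .
\]
Choose $f_i$ proportional to $M_i$, with $h\sum_if_i^2=1-h$. As $m\to\infty$, we have $M_{i_1}i_1h\to\rho s$ and
\[
h\sum_{i=1}^{i_1}M_i^2\ \longrightarrow\ s+\int_s^{s/\rho}\frac{s^4}{\tau^4}\,d\tau=\frac{s(4-\rho^3)}3 .
\]
So $w/2\ge\sqrt{s(4-\rho^3)/3}-(\ell-\rho d)s$. The boundary values of $s$ follow by continuity.
\end{proof}

\begin{lemma}\label{lem:lowerPsi}
If the principal wins the full game with $(\lambda,\ell,w)$ for every $m$, then $w\ge\Psi(\lambda)$.
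\end{lemma}
\begin{proof}
We may assume $\lambda<\infty$. After step $j$, at time $t=jh$, nature can still change $S$ by any amount smaller than $R(t)\sqrt\tau$ in absolute value. So a winning strategy satisfies
\begin{equation}\label{eq:band}
|a_j-S(t)|\le\lambda-R(t)\sqrt\tau .
\end{equation}
Fix a rational $s\in(0,1]$. Let $v^*=0$ before time $1-s$. Afterwards let
\[
R^*(t)=\exp\Big(-\int_{1-s}^t\frac{x^2\,dx}{2g(1-x)^2}\Big),\qquad v^*(t)=\frac{tR^*(t)}{g(\tau)} .
\]
Then $R^*(t)^2=1-\int_0^t(v^*)^2$, and~\eqref{eq:g} is an equality on $[1-s,1)$. Integrating it gives $\int_{1-s}^1(tv^*+R^*\sqrt\tau)\,dt=g(s)$.

Take $m$ with $sm$ an integer, and let $v$ consist of the step averages of $(1-h)v^*$. By Jensen's inequality this is a legal play, with $R\ge R^*$ at the end of each step after time $1-s$. The plays $v$ and $-v$ have the same slack $z^\circ$ at time $1-s$. By~\eqref{eq:band}, the first ends with $z_m\ge z^\circ+\Gamma$ and the second with $z_m\le z^\circ-\Gamma$, where
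\[
\Gamma=S(1)-h\sum_{j>(1-s)m}\Big(S(jh)+\lambda-R^*(jh)\sqrt{1-jh}\Big).
\]
Since $S(1)-\int_0^1S=\int_0^1tv$, we have $\Gamma\to g(s)-\lambda s$ as $m\to\infty$. Thus $w\ge2(g(s)-\lambda s)$. For $s=1$ we have $z^\circ=0$, and $z_m\ge0$ then gives $\lambda\ge g(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Part 1 follows from Lemma~\ref{lem:extract} with $r=T$, Lemma~\ref{lem:lowerV} with $d=0$, and Lemma~\ref{lem:lowerPsi}.

For part 2, consider achievable triples along a subsequence on which $\alpha$ converges and $W\mu L/(\sigma^2H)\to k<\infty$. We write $\alpha$ also for the limit, and must show $k\ge\kappa(\alpha)$. Fix $\ell>0$ and set
\begin{equation}\label{eq:window}
r=\big\lceil2\sigma^2H\ell^2/(\mu L)^2\big\rceil .
\end{equation}
Then $r=o(T)$, $L/\eta_r\to\ell$ and $W/(\eta_r\mu r)\to k/(2\ell)$. By Lemma~\ref{lem:extract}, the principal wins the end game with $(\lambda,\ell,k/(2\ell))$. Here $\lambda=(1-\alpha)\ell$ if $\alpha>0$, and $\lambda=\infty$ otherwise. In the first case every reply is within $\ell$ of both points of $A_0=\{-\alpha\ell,\alpha\ell\}$. So in both cases Lemma~\ref{lem:lowerV} gives $k\ge2\ell V(\ell,\alpha\ell)$. Now let $\ell\to\infty$ and use~\eqref{eq:kappa}.

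For fixed guardrails, let $A_0$ consist of the endpoints of the interval from Lemma~\ref{lem:extract}. Then $d=\ell/2$, and the same argument gives $k\ge\kappa(\frac12)=2$.
\end{proof}

\section{Substitution and Concentration}

The upper bounds need three tools. The first shows that, in a pooled market, an unexpected mix of types can be compensated almost for free.

\begin{lemma}[Substitution]\label{lem:subst}
In a pooled market, for all small $b\in\R^\Theta$ with $\sum_\theta b_\theta=0$, there are bundles $y_\theta(b)$ such that, as $b\to0$,
\[
\sum_\theta\pi_\theta y_\theta(b)\le\beta+\sum_\theta b_\theta x_\theta,\qquad y_\theta(b)\to x_\theta,
\]
and both $u_\theta(y_\theta(b))$ and $p\cdot y_\theta(b)$ are $1+o(\|b\|)$.
\end{lemma}
\begin{proof}
Set $y_\theta(0)=x_\theta$. For $b\ne0$, let $\eps=\sqrt{\|b\|}$ and $q=\pi-b/\eps$. Let $(y'_\theta)$ attain the maximum in Definition~\ref{def:pooled}, and define
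\[
\pi_\theta y_\theta=\eps q_\theta y'_\theta+(\pi_\theta-\eps q_\theta)x_\theta .
\]
The sum over $\theta$ is at most $\eps\beta+(1-\eps)\beta+\sum_\theta b_\theta x_\theta$, and $y_\theta=x_\theta+O(\eps)$. By concavity, $p\cdot y_\theta\ge u_\theta(y_\theta)\ge1-\eps\cdot o(\|b\|/\eps)$. The matching upper bounds follow from $\sum_\theta\pi_\theta\,p\cdot y_\theta\le1$.
\end{proof}

The second shows that actual demand obeys nature's constraint in the game.

\begin{lemma}[Block Concentration]\label{lem:blocks}
Fix $m$. With probability $1-o(\delta)$, we have $h\sum_j\big(\sum_\theta|\xi_{j,\theta}|\big)^2\le(1+h)^2$.
\end{lemma}
\begin{proof}
Let $\Xi_{j,\theta}=\sqrt h\,(\sigma/\sigma_\theta)\xi_{j,\theta}$. By Cauchy--Schwarz, it suffices to show $\|\Xi\|_2\le1+h$. The coordinates of $\Xi$ are independent, with mean $o(1)$ and variance $(1+o(1))/(2H)$. For a fixed unit vector $e$, each $N_{t,\theta}$ has coefficient $O(\eta)$ in $2H\langle e,\Xi\rangle$. Taylor expansion therefore gives $\log\E\exp(2H\langle e,\Xi\rangle)=H+o(H)$. By Markov's inequality,
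\[
\Pr\big(\langle e,\Xi\rangle\ge1+h/2\big)\le\exp\big(-(1+h)H+o(H)\big)=o(\delta).
\]
Take a union bound over a fixed, sufficiently fine, finite net of the unit sphere.
\end{proof}

The third is a simple \emph{tracking rule} with parameter $\eps\in[0,1]$. Start from $Z_{0,\theta}=0$. After seeing $N_{t,\theta}$, choose $f_{t,\theta}\in[1-\eps,1+\eps]$ to minimize the absolute value of
\[
Z_{t,\theta}=Z_{t-1,\theta}+\E N_{t,\theta}-f_{t,\theta}N_{t,\theta}.
\]
Its analysis is the usual bound on the waiting time in a single-server queue.

\begin{lemma}[Tracking]\label{lem:track}
Let $\delta\le1/2$ and fix $t\le T$. With probability at least $1-\delta/4$, we have $\max_\theta|Z_{t,\theta}|\le C\min\{\sqrt{TH},H/\eps\}$.
\end{lemma}
\begin{proof}
Fix $\theta$. If $Z_{i,\theta}>0$ then $f_{i,\theta}=1+\eps$, and if $Z_{i,\theta}<0$ then $f_{i,\theta}=1-\eps$. Go back to the last time at which $Z$ was zero or had the sign opposite to $Z_{t,\theta}$. Since $N_{i,\theta}\ge1$, this gives
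\[
|Z_{t,\theta}|\le\max_{0\le k\le t}\big(|D_k|-\eps k\big),\qquad D_k=\sum_{t-k<i\le t}(N_{i,\theta}-\E N_{i,\theta}).
\]
By Hoeffding's lemma, $\exp(\pm\vartheta D_k-\vartheta^2\bar N^2k/8)$ are supermartingales in $k$, for any $\vartheta>0$. Put $H'=\log(8|\Theta|/\delta)\le CH$. By the maximal inequality, with probability at least $1-\delta/(4|\Theta|)$ we have $|D_k|\le H'/\vartheta+\vartheta\bar N^2k/8$ for all $k$. Take $\vartheta=8\eps/\bar N^2$ or $\vartheta=\sqrt{H'/T}$, whichever gives the better bound.
\end{proof}

The case $\eps=0$, $t=T$, together with Lemma~\ref{lem:opt}, shows that
\begin{equation}\label{eq:optclose}
\max_\theta|U^{opt}_\theta-1|\le C\sqrt{H/T}\qquad\text{with probability at least }1-\delta/4 .
\end{equation}

\section{\ALG}\label{sec:alg}

We describe two strategies for the game, and then the algorithm that runs a strategy on actual demand. Each strategy computes a function $a(t)$ from the values of $v$ up to the current step, and replies with the average of $a(t)$ over that step. If $z(0)=z_0$ and $z'=v-a$, then $z_j=z(jh)$.

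\medskip\noindent\textbf{The Mirror Strategy}\\*
This strategy is for hindsight envy. Its parameters are $\ell$, $w$ and $d_0\in[0,\ell/2]$. Let
\[
c(t)=\frac{z(t)-w/2}{\tau}
\]
be the constant portion that would end at slack $w/2$ if nature stopped now. Let $d(t)$ be $d_0$ plus the total variation of $c$ on $[0,t]$. The guardrails are $I(t)=[c(t)-d(t),c(t)+d(t)]$ until $d$ reaches $\ell/2$, and they are frozen from then on. So, before freezing, one guardrail stays in place and the other is its mirror image in $c$. The strategy plays
\[
a(t)=\proj_{I(t)}\big(c(t)+v(t)\big),
\]
the point of $I(t)$ nearest to $c(t)+v(t)$. Since $\tau c'=c+v-a$, this amounts to solving
\begin{equation}\label{eq:mirror}
\begin{aligned}
\tau d'&=(|v|-d)^+,&\quad c'&=\operatorname{sign}(v)\,d'&&\text{before freezing},\\
\tau c'&=c+v-\proj_I(c+v),&\quad d'&=|c'|&&\text{after freezing}.
\end{aligned}
\end{equation}
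These equations are Lipschitz on compact subintervals of $[0,1)$, so the strategy is well defined.

\medskip\noindent\textbf{The Forecast Strategy}\\*
This strategy is for counterfactual envy in the full game. Its parameters are $\lambda\ge g(1)$ and $w=\Psi(\lambda)$. Put
\[
b(t)=\lambda-R(t)\sqrt\tau\ge0,\qquad Y(t)=z(t)-\tau S(t),\qquad F(t)=R(t)g(\tau)-\lambda\tau .
\]
The guardrails are $S(t)\pm b(t)$. In step $j$ the strategy plays $a(t)=S(t)+\omega_jb(t)$. The constant $\omega_j\in[-1,1]$ is chosen so that $F\le Y\le w-F$ at the end of the step. Lemma~\ref{lem:forecast} shows that this is possible.

\medskip\noindent\textbf{Algorithm Description}\\*
\ALG{} takes a window length $r$ and a strategy for the $m$-step game with initial slack $z_0$. Let $\eta=\eta_r$, $C_1=3+2/\min_\theta\pi_\theta$, and $\xi_{0,\theta}=\xi_0=0$.
\begin{enumerate}
\item \textbf{(Before the window):} For $t\le T-r$, allocate $X_{t,\theta}=f_{t,\theta}x_\theta$, using the tracking rule with $\eps=\eta$. Set $\zeta_\theta=Z_{T-r,\theta}/(\mu_\theta r)$. This is zero when $r=T$.
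\item \textbf{(Consult the strategy):} At the start of block $j$, announce $v_j=\xi_{j-1}/(1+2h)$ and receive the reply $a_j$. Set $\tilde a_j=a_j-z_0-C_1\sqrt h$.
\item \textbf{(Correct the mix):} Let $y_{j,\theta}$ be the bundles of Lemma~\ref{lem:subst} for $b_\theta=\eta(\xi_{j-1,\theta}-\pi_\theta\xi_{j-1})$. Throughout block $j$, allocate $X_{t,\theta}=(1+\zeta_\theta+\eta\tilde a_j)\,y_{j,\theta}$.
\end{enumerate}
If an instruction is ever undefined or infeasible, the algorithm allocates nothing from then on.

\section{Envy and Efficiency Bounds for \ALG}

The tracking rule alone already matches Theorem~\ref{thm:lower-all}. The next result removes the factors of $\log T$ and the linearity assumption from \cite[Theorem 7.1]{SJBY}. It does not use the assumptions of Section~\ref{sec:regime}.

\begin{theorem}\label{thm:upper-all}
In every market, for all $T$, $\delta\le1/2$ and $L\in[0,1]$, some algorithm guarantees with probability at least $1-\delta$ that
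\[
\Envy\le L,\qquad\DEF\le L/2+C\sqrt{H/T},\qquad\Dw\le C\min\{\sqrt{TH},H/L\}.
\]
\end{theorem}
\begin{proof}
Run the tracking rule with $\eps=L/2$. Let $D$ be the bound of Lemma~\ref{lem:track}, and let $\phi=(1-D/T)^+$. Allocate $X_{t,\theta}=\phi f_{t,\theta}x_\theta$ as long as this is feasible, and nothing afterwards.

Suppose that $\max_\theta|Z_{T,\theta}|\le D$ and that the bound in~\eqref{eq:optclose} holds. Type $\theta$ is due $\phi(n_\theta-Z_{T,\theta})$ copies of $x_\theta$ in total. This is at most $n_\theta$ because $n_\theta\ge T$, so the budget suffices. We have $U_{t,\theta}=p\cdot X_{t,\theta}=\phi f_{t,\theta}$, which gives both envy bounds by~\eqref{eq:envy} and~\eqref{eq:optclose}. Finally, $\Dw\le nD/T+|\Theta|D$.
\end{proof}

Our main upper bound matches Theorem~\ref{thm:lower}.

\begin{theorem}[The Exact Frontier]\label{thm:upper}
In the regime of Section~\ref{sec:regime}:
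\begin{enumerate}
\item In a pooled market, $(\infty,\ell,\Phi(\ell))$ is attainable for every $\ell\ge0$.
\item In a flat market, $(\lambda,2\lambda,\Psi(\lambda))$ is attainable for every finite $\lambda\ge g(1)$. More generally, a triple is attainable if and only if the principal wins the full game with it for every $m$.
\item In a pooled market, let $L/\eta_T\to\infty$, $L\le2\Lambda$ and $\Lambda\to0$, and put $\alpha=(1-\Lambda/L)^+$. Then
\[
W^*(\Lambda,L)=(\kappa(\alpha)+o(1))\,\frac{\sigma^2H}{\mu L}.
\]
\end{enumerate}
\end{theorem}

We first show that the two strategies win, and then that the algorithm reproduces the game.

\begin{lemma}\label{lem:mirror}
If $w\ge V(\ell,d_0)$, then from any $z_0$ the mirror strategy ends with $0\le z_m\le w$. In each play, its replies lie in an interval of length at most $\ell$ that contains $[c(0)-d_0,c(0)+d_0]$.
\end{lemma}
\begin{proof}
Since $|c'|=d'$, the intervals $I(t)$ increase with $t$. Their length is at most $\ell$, which proves the second claim.

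Let $y=\tau d$. We have $|z-w/2|=\tau|c|\le\tau|c(0)|+y$. So it suffices to show that $\limsup_{t\to1}y\le V(\ell,d_0)/2$.

\textbf{A differential inequality.} After freezing, $c$ is within $d-\ell/2$ of the midpoint of $I$. Hence $\tau d'=\operatorname{dist}(c+v,I)\le(|v|+d-\ell)^+$. Combining this with~\eqref{eq:mirror} and $y'=\tau d'-d$, we get, in both phases,
\begin{equation}\label{eq:y}
y'\le\max\big\{-y/\tau,\ \ |v|-2y/\tau,\ \ |v|-\ell\big\}\qquad\text{almost everywhere}.
\end{equation}

From now on we use $\tau$ as the variable, so that play starts at $\tau=1$ with $y=d_0$. Fix $\eps\in(0,1)$. For $\tau>\eps$, let $\iota_0,\iota_1,\iota_2\in\{0,1\}$ sum to one and indicate which of the three terms in~\eqref{eq:y} attains the maximum. For $\tau\le\eps$, set $\iota_2=1$ and $\iota_0=\iota_1=0$. Define the integrating factor
\[
M(\tau)=\exp\Big(-\int_0^\tau\frac{\iota_0+2\iota_1}{x}\,dx\Big)\in(0,1].
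\]
Multiply~\eqref{eq:y} by $M$, integrate, and apply Cauchy--Schwarz. With $s=\int_0^1\iota_2M\in(0,1]$, this gives
\begin{equation}\label{eq:yeps}
y\big|_{\tau=\eps}\ \le\ d_0M(1)+\Big(\int_0^1(\iota_1+\iota_2)M^2\Big)^{1/2}-\ell s+\ell\eps .
\end{equation}

\textbf{Bounding the integral.} Let $A(\tau)=\int_0^\tau\iota_1M$ and $J(\tau)=\int_0^\tau\iota_2M$, so that $J\le\min\{\tau,s\}$. With derivatives now taken in $\tau$,
\[
(\tau M)'=(\iota_2-\iota_1)M,\qquad(\tau^2M)'=\tau(\iota_0+2\iota_2)M\ge2JJ' .
\]
Therefore $\tau M=J-A$ and $\tau^2M\ge J^2$. For $\tau>0$ it follows that $A<J$ and
\[
M=\frac{(\tau M)^2}{\tau^2M}\le\Big(1-\frac AJ\Big)^2\le\Big(1-\frac As\Big)^2 .
\]
Put $\rho=M(1)/s=1-A(1)/s$. Since $M(1)\ge s^2$, we have $s\le\rho\le1$. Now
\[
\int_0^1(\iota_1+\iota_2)M^2\le s+\int_0^1\Big(1-\frac As\Big)^2A'\,d\tau=s+\frac s3(1-\rho^3)=\frac{s(4-\rho^3)}3 .
\]
So the right side of~\eqref{eq:yeps} is at most $\sqrt{s(4-\rho^3)/3}-(\ell-\rho d_0)s+\ell\eps$, which is at most $V(\ell,d_0)/2+\ell\eps$. Let $\eps\to0$.
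\end{proof}

\begin{lemma}\label{lem:forecast}
The forecast strategy is well defined and wins the full game with $(\lambda,2\lambda,\Psi(\lambda))$.
\end{lemma}
\begin{proof}
We have $|a(t)-S(1)|\le b(t)+R(t)\sqrt\tau=\lambda$, which gives the first two conditions in~\eqref{eq:win}. The interval $[F,w-F]$ is never empty, because $2F\le2(g(\tau)-\lambda\tau)\le w$. At time $0$ it contains $Y=0$, because $F(0)=g(1)-\lambda\le0$.

Suppose that $F\le Y\le w-F$ at the start of step $j$. During the step, $Y'=tv-\omega_jb$, and $F'\le b-t|v|$ by~\eqref{eq:g}. The choice $\omega_j=-1$ gives $Y'\ge F'$, so the step ends with $Y\ge F$. The choice $\omega_j=1$ gives $Y'\le-F'$, so the step ends with $Y\le w-F$. By continuity, some $\omega_j\in[-1,1]$ gives both. At time $1$ we have $F=0$ and $Y=z_m$, so $0\le z_m\le w$.
\end{proof}

\begin{lemma}[From Strategies to Algorithms]\label{lem:implement}
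In a pooled market, fix $m$ and a winning strategy with $\ell,w<\infty$. For large $T$, with probability at least $1-\delta/2$, \ALG{} carries out all its instructions, and:
\begin{enumerate}
\item $|\zeta_\theta|\le C\eta$, and in block $j$ both $U_{t,\theta}$ and $p\cdot X_{t,\theta}$ equal $1+\zeta_\theta+\eta\tilde a_j+o(\eta)$;
\item $|h\sum_j\xi_j-S|\le C\sqrt h$;
\item $\Dw\le\eta\mu r\,(w+C\sqrt h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work on the events of Lemma~\ref{lem:blocks} and of Lemma~\ref{lem:track} with $t=T-r$. The announced sequence $v$ is then a legal play, and
\begin{equation}\label{eq:delay}
h\sum_j|\xi_{j-1}-v_j|\le2h,\qquad h\sum_\theta|\xi_{m,\theta}|\le2\sqrt h .
\end{equation}
This gives claim 2. Also $|\zeta_\theta|\le CH/(\eta r)\le C\eta$. By~\eqref{eq:win}, $|a_j|\le|z_0|+1+w+\ell$, so the error terms below are uniform on our event. Claim 1 for the prescribed bundles now follows from Lemma~\ref{lem:subst} and homogeneity.

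It remains to check the budget and the waste. Write $Z_\theta=Z_{T-r,\theta}=\mu r\pi_\theta\zeta_\theta$. The stock at the start of the window is $\mu r\beta+\sum_\theta Z_\theta x_\theta+O(1)$. By~\eqref{eq:xi} and Lemma~\ref{lem:subst}, the consumption in block $j$, divided by $\mu rh$, is
\begin{align*}
&\sum_\theta(\pi_\theta-\eta\xi_{j,\theta})(1+\zeta_\theta+\eta\tilde a_j)\,y_{j,\theta}\\
&\qquad\le\beta+\sum_\theta\pi_\theta\zeta_\theta x_\theta+\eta\sum_\theta(\xi_{j-1,\theta}-\xi_{j,\theta})x_\theta+\eta(\tilde a_j-\xi_{j-1})\beta+o(\eta).
\end{align*}
Sum over $j$. The third term telescopes. Using~\eqref{eq:delay} and $x_\theta\le\beta/\pi_\theta$, the total consumption in the window is at most
\[
\mu r\beta+\sum_\theta Z_\theta x_\theta-\eta\mu r\Big(z_m+C_1\sqrt h-2h-\frac{2\sqrt h}{\min_\theta\pi_\theta}\Big)\beta+o(\eta r).
\]
The expression in parentheses is at least $\sqrt h$, because $z_m\ge0$. Every coordinate of $\beta$ is positive and $\eta r\to\infty$, so the budget suffices for large $T$.

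Finally, the total utility before the window is $n-\mu r-\sum_\theta Z_\theta+O(1)$. By claim 1, the total utility in the window is $\mu r+\sum_\theta Z_\theta+\eta\mu rh\sum_j(\tilde a_j-\xi_j)+o(\eta r)$. Hence
\[
\Dw=\eta\mu r\Big(h\sum_j(\xi_j-\tilde a_j)+o(1)\Big)\le\eta\mu r\,(z_m+C\sqrt h),
\]
and $z_m\le w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textbf{Parts 1 and 2.} Suppose that the principal wins the full game with $(\lambda,\ell,w)$ for every $m$. Apply Lemma~\ref{lem:implement} with $r=T$, so that $\zeta_\theta=z_0=0$. By~\eqref{eq:envy}, $\Envy\le\eta(\ell+o(1))$. By~\eqref{eq:optclose}, $\DEF=o(1)$. In a flat market, Lemma~\ref{lem:opt} gives
\[
U^{opt}_\theta=n/N=1+\eta h\sum_j\xi_j+o(\eta),
\]
and therefore $\DEF\le\eta(\lambda+C\sqrt h)$. Now let $m$ tend to infinity slowly with $T$. This shows that $(\infty,\ell,w)$ is attainable in pooled markets, and that $(\lambda,\ell,w)$ is attainable in flat ones. Lemma~\ref{lem:mirror} with $d_0=0$ and Lemma~\ref{lem:forecast} supply the required strategies. The converse in part 2 is Theorem~\ref{thm:lower}.

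\textbf{Part 3.} By Theorem~\ref{thm:lower}, only the upper bound remains. It suffices to treat subsequences on which $\alpha$ converges, and we write $\alpha$ also for the limit. Fix $\ell\ge1$ and $m\ge\ell^4$, and define $r$ by~\eqref{eq:window}. Use the mirror strategy with
\[
d_0=\alpha\ell,\qquad w=\kappa(\alpha)/(2\ell),\qquad z_0=w/2 .
\]
Then $c(0)=0$. By~\eqref{eq:kappa} and Lemma~\ref{lem:mirror}, we have $0\le z_m\le w$, and the replies lie in an interval of length $\ell$ containing $[-\alpha\ell,\alpha\ell]$. In particular $|a_j|\le(1-\alpha)\ell$.

Before the window, all utilities and costs lie in $[1-\eta,1+\eta]$. So Lemma~\ref{lem:implement}, \eqref{eq:envy} and~\eqref{eq:optclose} give, with probability at least $1-\delta$,
\[
\Envy\le\eta(\ell+C),\qquad\DEF\le\eta\big((1-\alpha)\ell+C\big),\qquad\Dw\le\eta\mu r\Big(\frac{\kappa(\alpha)}{2\ell}+\frac C{\ell^2}\Big).
\]
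Recall that $\eta\sim L/\ell$, $\eta\mu r\sim2\ell\sigma^2H/(\mu L)$ and $(1-\alpha)L\sim\min\{L,\Lambda\}$. For large $T$ the three bounds are therefore at most $1+C/\ell$ times $L$, $\Lambda$ and $\kappa(\alpha)\sigma^2H/(\mu L)$, respectively. Apply this with $\Lambda$ and $L$ both divided by $1+C/\ell$, which does not change $\alpha$. Then let $\ell\to\infty$.
\end{proof}

\noindent\textbf{The Role of Pooling}: Some hypothesis on the market is needed in Theorem~\ref{thm:upper}. Suppose that there are two types and that each values only its own resource. Then $\Dw$ is the sum of the wastes in two separate one-type markets. Applying Theorem~\ref{thm:lower} to each of them gives the lower bound with $\max_\theta\sigma_\theta^2/\mu_\theta$ in place of $\sigma^2/\mu$. This is strictly larger unless the two ratios are equal.

\section{Conclusion}

For concave homogeneous utilities, envy $L$ costs waste $\Theta(\min\{\sqrt{TH},H/L\})$. In pooled markets with stationary or periodic demand, the exact hindsight frontier depends only on the mean and variance of the total arrivals. The same is true of the counterfactual frontier in flat markets. Once $L\gg\sqrt{H/T}$, choosing the guardrails online saves a third of the waste that fixed guardrails must incur.

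Three questions remain. For markets that are not pooled, and for fixed $\delta$, we have determined the frontier only up to constant factors. When both envy bounds are of order $\sqrt{H/T}$ and both bind, Theorem~\ref{thm:upper} describes the frontier of a flat market through the game, but we have no closed form for it.

\end{document}
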